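\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cg}{\mathfrak{c}_g}
\newcommand{\cgp}{\mathfrak{c}_g^{+}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{An elementary computation of the second homology of\\
Kontsevich's commutative symplectic derivation Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cgp$ be the Poisson Lie algebra spanned by the monomials of degree at
least three in $2g$ variables. Harako proved that $H_2(\cgp)$ vanishes in
weights $w\ge4$ for $g\ge4$, by treating the irreducible symplectic components
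of the chain space case by case. We give a short proof that uses no
representation theory and works for all $g\ge2$. A $2$-cocycle is determined by
a polynomial in two vectors, cubic in the first. The cocycle identity for two
commuting cubes shows that, after subtracting a coboundary, this polynomial is
divisible by the fourth power of the symplectic form, and so is zero.
\end{abstract}

\section{Introduction}

Kontsevich \cite{K93,K94} introduced three Lie algebras of symplectic
derivations and expressed their stable homology in terms of graph complexes.
The commutative one, $\cg$, is the Lie algebra of polynomial Hamiltonian vector
fields in $2g$ variables that vanish at the origin. It is graded by
\emph{weight}, a homogeneous Hamiltonian of degree $k+2$ having weight $k$.
Graph homology describes the stable symplectic invariants in the homology of
the positive weight part $\cgp$. The full group $H_2(\cgp)$ describes the
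defining relations of $\cgp$.

Leites and Poletaeva \cite[\S0.3, \S3.3]{LP} listed the irreducible components
of $H_2(\cgp)$ for $g\ge2$: five in weight $2$ and one in weight $3$. They
present the list as a correction to a statement of Feigin and Fuchs, and do not
write out a proof that it is complete. Mohammadzadeh and Fuchs \cite{MF} treated
$g=1$, where the answer is different. Harako \cite{H} computed $H_2(\cgp)$ for
$g\ge4$, the main theorem being that the weight $w$ part $H_2(\cgp)_w$ vanishes
for $g,w\ge4$. That proof decomposes $\wedge^2\cgp$ by the
Littlewood--Richardson, branching and plethysm rules, develops a test for highest
weight vectors, and constructs bounding chains in more than ten cases.

We give an elementary proof of the following statement, which contains Harako's
theorem.

\begin{theorem}\label{main}
Let $g\ge2$ and $w\ge4$. Then $H_2(\cgp)_w=0$.
\end{theorem}

The statement agrees with the list in \cite{LP}; our contribution is the proof.
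It uses only polarization and unique factorization of polynomials, and it quotes
no result from the papers above. Neither bound can be lowered
(Section~\ref{low}).

Two ingredients are standard. One is the reduction of a cocycle to its values on
generators. The other is the encoding of cochains by polynomials in several
vectors, which is classical in the cohomology of Lie algebras of vector fields
(see \cite{F}). The point of the present argument is that a single instance of
the cocycle identity, the one for $x^3,y^3,z^w$ with $x$ and $y$ orthogonal,
is enough, and that it can be solved by a divisibility argument.

Section~\ref{alg} fixes notation. Section~\ref{symb} attaches a polynomial to a
cocycle and derives the equation it satisfies. Section~\ref{pf} proves
Theorem~\ref{main}. Section~\ref{low}, which is not needed for the theorem,
applies the same method to the remaining weights.

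\section{The Lie algebra $\cgp$}\label{alg}

Let $H=\Q^{2g}$ with its standard symplectic form $\mu$. Put
\[
 \cg(k)=S^{k+2}H,\qquad \cgp=\bigoplus_{k\ge1}\cg(k).
\]
By polarization, $S^nH$ is spanned by the powers $z^n$ with $z\in H$. The Poisson
bracket is therefore determined by
\begin{equation}\label{bracket}
 [x^m,z^n]=mn\,\mu(x,z)\,x^{m-1}z^{n-1}\qquad(x,z\in H).
\end{equation}
Weights add under the bracket. The Chevalley--Eilenberg differentials
\[
 \partial_2(f\wedge h)=[f,h],\qquad
 \partial_3(f\wedge h\wedge k)=[f,h]\wedge k+[h,k]\wedge f+[k,f]\wedge h
\]
preserve the total weight, and the chains of each weight form a
finite-dimensional complex.

We work with the dual complex. A \emph{cochain of weight $w$} is an alternating
bilinear form $c$ on $\cgp$ such that $c(\cg(k),\cg(l))=0$ unless $k+l=w$. It is
a \emph{cocycle} if $c\circ\partial_3=0$, that is, if
\begin{equation}\label{cocycle}
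 c([f,h],k)=c(f,[h,k])-c(h,[f,k])\qquad(f,h,k\in\cgp).
\end{equation}
It is a \emph{coboundary} if $c=\psi\circ\partial_2$ for a linear form $\psi$ on
$\cg(w)$, extended by zero to the other weights. Cocycles modulo coboundaries
form the dual space of $H_2(\cgp)_w$.

Since $\Q$ is infinite, we identify polynomials with the functions they define.
We begin with a well-known fact, which also appears in \cite[\S2]{H}.

\begin{proposition}\label{gen}
The Lie algebra $\cgp$ is generated by $\cg(1)$.
\end{proposition}

\begin{proof}
Let $k\ge2$, and let $\psi$ be a linear form on $\cg(k)$ vanishing on
$[\cg(1),\cg(k-1)]$. Applying $\psi$ to $[x^3,z^{k+1}]$ gives
$\mu(x,z)\,\psi(x^2z^k)=0$ for all $x,z\in H$. As $\mu$ is a nonzero polynomial,
$\psi(x^2z^k)=0$ identically. Setting $x=z$ gives $\psi=0$. Hence
$\cg(k)=[\cg(1),\cg(k-1)]$.
\end{proof}

\section{The symbol of a cocycle}\label{symb}

From now on $g\ge2$ and $w\ge3$. The \emph{symbol} of a cochain $c$ of weight $w$
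is the polynomial
\[
 P(x,z)=c(x^3,z^{w+1})
\]
on $H\times H$. It is homogeneous of degree $3$ in $x$ and of degree $w+1$ in
$z$. By \eqref{bracket}, the coboundary $\psi\circ\partial_2$ has symbol
\begin{equation}\label{cob}
 3(w+1)\,\mu(x,z)\,\psi(x^2z^w).
\end{equation}

\begin{lemma}\label{inj}
A cocycle whose symbol is zero is zero.
\end{lemma}

\begin{proof}
By \eqref{cocycle}, the set $\{f\in\cgp : c(f,\cgp)=0\}$ is a Lie subalgebra. If
the symbol is zero, then $c(\cg(1),\cg(w-1))=0$, so this subalgebra contains
$\cg(1)$. By Proposition~\ref{gen} it is all of $\cgp$.
\end{proof}

For a polynomial $F$ on $H\times H$, let $D_y$ denote the derivative in the
direction $y$ with respect to the \emph{second} argument:
\[
 D_yF(x,z)=\frac{d}{dt}\Big|_{t=0}F(x,z+ty).
\]

\begin{lemma}\label{key}
Let $P$ be the symbol of a cocycle $c$. If $\mu(x,y)=0$, then for all $z\in H$,
\begin{equation}\label{star}
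 \mu(y,z)\,D_y^2P(x,z)=\mu(x,z)\,D_x^2P(y,z).
\end{equation}
\end{lemma}

\begin{proof}
We have $D_y^2P(x,z)=(w+1)w\,c(x^3,y^2z^{w-1})$. So by \eqref{bracket}, for
arbitrary $x,y,z$,
\begin{equation}\label{term}
 c(x^3,[y^3,z^w])=\frac{3}{w+1}\,\mu(y,z)\,D_y^2P(x,z).
\end{equation}
Note that $z^w\in\cgp$ because $w\ge3$. If $\mu(x,y)=0$, then $[x^3,y^3]=0$, and
\eqref{cocycle} gives $c(x^3,[y^3,z^w])=c(y^3,[x^3,z^w])$.
\end{proof}

Call $(x,y)$ an \emph{isotropic pair} if $x,y\in H$ are linearly independent and
$\mu(x,y)=0$. The next lemma is where we need $g\ge2$.

\begin{lemma}\label{div}
A polynomial $F$ on $H\times H$ that vanishes at all isotropic pairs is divisible
by $\mu$.
\end{lemma}

\begin{proof}
For $x\ne0$, the polynomial $F(x,\cdot)$ vanishes on the hyperplane $x^\perp$
outside the line $\Q x$. Since $\dim x^\perp=2g-1>1$, it vanishes on all of
$x^\perp$.

In symplectic coordinates, $\mu(x,z)=\sum_i(x_iz_i'-x_i'z_i)$. Division with
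respect to the variable $z_1'$ gives $x_1^NF=\mu Q+R$ for some $N\ge0$ and
polynomials $Q,R$, with $R$ independent of $z_1'$. Whenever $x_1\ne0$, we can
choose $z_1'$ so that $\mu(x,z)=0$, and then $F(x,z)=0$. Hence $R$ vanishes
wherever $x_1\neq0$, so $R=0$. As $\mu$ is coprime to $x_1$, it divides $F$.
\end{proof}

\section{Proof of the main theorem}\label{pf}

The plan is to extract factors of $\mu$ from the symbol, one at a time.

\begin{lemma}\label{step}
Let $0\le r\le w-1$, and let $c$ be a cocycle of weight $w$ whose symbol is
divisible by $\mu^r$. Then $c$ is cohomologous to a cocycle whose symbol is
divisible by $\mu^{r+1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} from Lemma~\ref{step}]
Since $w\ge4$, the lemma applies for $r=0,1,2,3$ in turn. So every cocycle of
weight $w$ is cohomologous to one whose symbol is divisible by $\mu(x,z)^4$. This
symbol is cubic in $x$, hence zero, and the new cocycle is zero by
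Lemma~\ref{inj}. Thus every cocycle of weight $w$ is a coboundary.
\end{proof}

It remains to prove Lemma~\ref{step}. Write the symbol of $c$ as $P=\mu^rF$. Then
$F(x,z)$ is homogeneous of degree $d=w+1-r\ge2$ in $z$.

Let $(x,y)$ be an isotropic pair. The linear forms
\[
 \xi(z)=\mu(x,z),\qquad \eta(z)=\mu(y,z)
\]
are linearly independent, hence coprime. Both vanish at $z=x$ and at $z=y$, so
both are annihilated by $D_x$ and $D_y$. Therefore \eqref{star} becomes the
following identity of polynomials in $z$:
\begin{equation}\label{eq}
 \eta\,\xi^r\,D_y^2F(x,z)=\xi\,\eta^r\,D_x^2F(y,z).
\end{equation}
We distinguish two cases.

\subsection{The case $r\ne1$}

By \eqref{eq}, the polynomial $z\mapsto D_y^2F(x,z)$ is divisible by $\xi$ if
$r=0$, and by $\eta$ if $r\ge2$. Either way it vanishes at $z=y$. Since
$F(x,y+ty)=(1+t)^dF(x,y)$, this says that
\[
 d(d-1)\,F(x,y)=0.
\]
As $d\ge2$, the polynomial $F$ vanishes at every isotropic pair. By
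Lemma~\ref{div}, $\mu$ divides $F$. So the symbol of $c$ itself is divisible by
$\mu^{r+1}$.

\subsection{The case $r=1$}

Now $F$ has degree $2$ in $x$ and degree $w$ in $z$. Write
$F(x,z)=T(x,x,z,\dots,z)$, where $T$ is a $(w+2)$-linear form on $H$, symmetric
in its first two arguments and in its last $w$ arguments. Cancelling
$w(w-1)\xi\eta$ in \eqref{eq} gives
\begin{equation}\label{swap}
 T(x,x,y,y,z,\dots,z)=T(y,y,x,x,z,\dots,z)
\end{equation}
for every isotropic pair $(x,y)$ and every $z$. This equality also holds,
trivially, if $x$ and $y$ are linearly dependent.

Let $U$ be the plane spanned by an isotropic pair. Then \eqref{swap} holds for
all $x,y,z\in U$. Polarizing in $x$, $y$ and $z$, we see that $T|_U$ is invariant
under the permutation $\sigma=(1\,3)(2\,4)$ of its arguments. Since $w\ge3$,
there is a fifth argument, and $T|_U$ is also invariant under
$\sigma\,(4\,5)\,\sigma^{-1}=(2\,5)$. The transpositions $(1\,2)$ and $(2\,5)$,
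together with the permutations of $\{3,\dots,w+2\}$, generate the symmetric group
$\mathfrak S_{w+2}$. Hence $T|_U$ is symmetric.

Define a linear form $\psi$ on $\cg(w)=S^{w+2}H$ by symmetrizing $T$:
\[
 \psi(v_1\cdots v_{w+2})=\frac1{(w+2)!}\sum_{\tau\in\mathfrak S_{w+2}}
 T(v_{\tau(1)},\dots,v_{\tau(w+2)}).
\]
By the previous paragraph, $F(x,y)=\psi(x^2y^w)$ for every isotropic pair
$(x,y)$. By Lemma~\ref{div}, $\mu$ divides $F(x,z)-\psi(x^2z^w)$. By \eqref{cob},
the cocycle $c-\frac1{3(w+1)}\,\psi\circ\partial_2$ has symbol
\[
 \mu(x,z)\bigl(F(x,z)-\psi(x^2z^w)\bigr),
\]
which is therefore divisible by $\mu^2$. This proves Lemma~\ref{step}, and with
it Theorem~\ref{main}.\qed

\section{Lower weight cases}\label{low}

In weight $3$ the extraction of factors stops one step earlier. What is left is
the class found in \cite{LP,H}.

\begin{proposition}
Let $g\ge2$. As $\Sp(2g;\Q)$-modules,
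\[
 H_2(\cgp)_1=0,\qquad
 H_2(\cgp)_2=\operatorname{Ker}\bigl(\partial_2\colon\wedge^2S^3H\to S^4H\bigr),
 \qquad H_2(\cgp)_3\cong H.
\]
\end{proposition}

\begin{proof}
There are no $2$-chains of weight $1$ and no $3$-chains of weight $2$, which
gives the first two statements.

Let $w=3$. The $2$-chains form the space $S^3H\otimes S^4H$, so every polynomial
of bidegree $(3,4)$ is the symbol of exactly one cochain. For $\ell\in H^*$, let
$c_\ell$ be the cochain with symbol $\mu(x,z)^3\ell(z)$. By Lemma~\ref{step} with
$r=0,1,2$, every cocycle is cohomologous to some $c_\ell$.

Formula \eqref{term} holds for any cochain, and it gives
\[
 c_\ell(x^3,[y^3,z^3])=\tfrac92\,\mu(x,y)\mu(y,z)\mu(z,x)\,
 \bigl(\mu(z,x)\ell(y)-\mu(x,y)\ell(z)\bigr).
\]
The sum of this expression over the cyclic permutations of $x,y,z$ is zero. The
elements $x^3\wedge y^3\wedge z^3$ span the $3$-chains of weight $3$, so $c_\ell$
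is a cocycle.

If $c_\ell=\psi\circ\partial_2$, then $12\,\psi(x^2z^3)=\mu(x,z)^2\ell(z)$ by
\eqref{cob}. Setting $x=z$ gives $\psi=0$, and hence $\ell=0$. Thus
$\ell\mapsto[c_\ell]$ is an equivariant isomorphism from $H^*$ to the dual of
$H_2(\cgp)_3$.
\end{proof}

\begin{remark}
Theorem~\ref{main} fails for $g=1$ (compare \cite{MF}). In weight $4$ the spaces
of $3$-, $2$- and $1$-chains are
\[
 \wedge^2S^3H\otimes S^4H,\qquad
 (S^3H\otimes S^5H)\oplus\wedge^2S^4H,\qquad S^6H.
\]
For $\dim H=2$, the Clebsch--Gordan rule shows that $S^2H$ occurs in them with
multiplicities $1$, $2$ and $0$. Hence $H_2(\mathfrak c_1^+)_4\ne0$.
\end{remark}

\end{document}
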